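# Dense neighbourhoods above the spectral Turán threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Ning proved Guiduli's conjecture: if $\lambda(G)\ge\lambda(T_r(n))$ and $G\ne T_r(n)$, then some neighbourhood has larger spectral radius than the $(r-1)$-partite Turán graph of the same order. We show that some neighbourhood in fact has more *edges* than that Turán graph, apart from exceptions that we determine completely. For fixed $r\ge3$ and large $n$ the surplus exceeds $n/(4r)$ edges, and $1/4$ is the best absolute constant. Under the classical hypothesis $e(G)\ge e(T_r(n))$ we obtain the asymptotically sharp surplus $n/(2r)$. We also show that the neighbourhood of a vertex of maximum Perron weight inherits the whole spectral excess of $G$.

## 1. Introduction

Throughout, $n\ge r\ge2$, and $G$ is a graph on $n$ vertices with adjacency matrix $A$, degrees $d_v$ and spectral radius $\lambda=\lambda(G)$. The Turán graph $T_r(n)$ has $t_r(n)$ edges and spectral radius $\lambda_0$. A *Perron vector* is a nonnegative eigenvector for the spectral radius. Define the *surplus*
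$$\sigma_v=e(N(v))-t_{r-1}(d_v),\qquad \sigma(G)=\max_v\sigma_v .$$

### Previous results

Bollobás and Thomason [2] and Erdős and Sós [6] proved the following conjecture of Erdős.

**Theorem A.** *If $e(G)\ge t_r(n)$ and $G\ne T_r(n)$, then $\sigma(G)\ge1$.*

Bondy [3] showed that a vertex of maximum degree works when $e(G)>t_r(n)$.

The *spectral Turán theorem* of Guiduli [7] and Nikiforov [12] states that a $K_{r+1}$-free graph has $\lambda\le\lambda_0$, with equality only for $T_r(n)$. Guiduli conjectured a spectral analogue of Theorem A, which Liu and Ning [9] proved in the following form.

**Theorem B.** *If $\lambda\ge\lambda_0$ and $G\ne T_r(n)$, then some vertex $v$ satisfies $\lambda(G[N(v)])>\lambda(T_{r-1}(d_v))$. If $\lambda>\lambda_0$, this holds for every vertex with maximum entry in a Perron vector.*

They also proved that $e(G)\ge t_r(n)$ implies $\lambda\ge\lambda_0$, and likewise with strict inequalities. So Theorem B has a weaker hypothesis than Theorem A, but also a weaker conclusion.

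For $r=2$ the surplus $\sigma_v$ counts the triangles at $v$, and the spectral book theorem of Li, Liu and Ning [8] gives $\sigma(G)\ge\lambda/3$ under the hypothesis of Theorem B. For $r\ge3$ there are spectral supersaturation theorems counting copies of $K_{r+1}$ (see [4]). To my knowledge, however, it was not known whether $\lambda>\lambda_0$ forces even $\sigma(G)\ge1$.

### New results

We first obtain the conclusion of Theorem A from the hypothesis of Theorem B. Put
$$a=\lfloor n/r\rfloor,\qquad L=n-2a-1,\qquad M=(r-1)a(a+1).$$
Let $\mathcal E_r(n)$ be the family of complete multipartite graphs on $n$ vertices in which every part size $s$ satisfies
$$(k-1)\,s\,(2a+1-s)=M\quad\text{and}\quad (r-1)a\le n-s\le(r-1)(a+1),\tag{1}$$
where $k$ is the number of parts. This family contains $T_r(n)$.

**Theorem 1.** *Suppose that $\lambda\ge\lambda_0$.*

*(a) Either $G\in\mathcal E_r(n)$, or some vertex $v$ with $d_v>(1-1/r)n/2$ satisfies $e(N(v))>t_{r-1}(d_v)$.*

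*(b) Every vertex $v$ maximizing $\sum_{u\in N(v)}d_u-Ld_v$ satisfies $\sigma_v\ge\frac{n-1}{2}(\lambda-\lambda_0)$.*

*(c) Every graph in $\mathcal E_r(n)$ has spectral radius $\lambda_0$ and all surpluses zero. If $r\le4$ or $n\ge r^{5/2}$, then $\mathcal E_r(n)=\{T_r(n)\}$.*

Other exceptions do occur: for example, $K_{4,4,1,1,1,1,1}\in\mathcal E_5(13)$. Theorem 1 implies Theorem A and the first assertion of Theorem B for all $n$ and $r$ (Section 3).

For large $n$ the surplus is linear.

**Theorem 2.** *Fix $r\ge3$, let $n\to\infty$, and suppose that $G\ne T_r(n)$.*

*(a) If $\lambda\ge\lambda_0$, then*
$$\sigma(G)\ge\Big(\frac14+\frac1{4(2r^2-2r+1)}-o(1)\Big)\frac nr .$$
*In particular, for $n\ge n_0(r)$ some vertex $v$ satisfies both*
$$e(N(v))>t_{r-1}(d_v)+\frac n{4r}\quad\text{and}\quad \lambda(G[N(v)])>\lambda(T_{r-1}(d_v))+\frac1{2r}.$$

*(b) If $e(G)\ge t_r(n)$, then $\sigma(G)\ge(\frac12-o(1))\frac nr$.*

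*(c) The constant $\frac12$ in (b) is best possible for every $r\ge3$. For every $r\ge4$ there are arbitrarily large graphs with $\lambda>\lambda_0$ and $\sigma(G)\le(\frac14+\frac1{r-1}+o(1))\frac nr$.*

Thus $1/4$ is the best constant in (a) that is independent of $r$. We do not determine the best constant in (a) for each individual $r$.

Finally, we strengthen the second assertion of Theorem B.

**Theorem 3.** *Suppose that $\lambda>\lambda_0$, and let $v$ have maximum entry in a Perron vector.*

*(a) We have $\lambda(G[N(v)])-\lambda(T_{r-1}(d_v))>\lambda-\lambda_0$.*

*(b) Some $U\subseteq N(v)$ with $|U|\ge\lfloor\lambda\rfloor$ satisfies $e(U)>t_{r-1}(|U|)$.*

The right side of (a) cannot be multiplied by an absolute constant larger than $1$, and for $r\ge3$ one cannot always take $U=N(v)$ in (b). Examples are given at the end of Section 5.

## 2. An identity, and the proof of Theorem 1

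We study the row sums of a polynomial in $A$, a device used for instance by Ellingham and Zha [5]. Related Perron-weighted counts appear in [8]. The polynomial, which also occurs in [9], is
$$P(z)=z^2-Lz-M=(z+a)(z+a+1)-nz-ra(a+1).$$

Let $S_v=V(G)\setminus N(v)$, so that $v\in S_v$. Let $b_v$ be the number of nonadjacent pairs with one end in $N(v)$ and the other in $S_v$. Then
$$(A^2\mathbf 1)_v=\sum_{u\in N(v)}d_u=2e(N(v))+d_v(n-d_v)-b_v.\tag{2}$$
If $Q$ denotes the number of vertex triples spanning exactly one edge, then $\sum_vb_v=2Q$.

For an integer $d\ge0$, let $m_1,\dots,m_{r-1}$ be the part sizes of $T_{r-1}(d)$, with zeros allowed. Put $\phi(d)=\sum_i(m_i-a)(m_i-a-1)$. Then $\phi(d)\ge0$, with equality exactly when $(r-1)a\le d\le(r-1)(a+1)$. Also
$$2t_{r-1}(d)=d^2-\sum_i m_i^2=d^2-(2a+1)d+M-\phi(d).\tag{3}$$
Combining (2) and (3) gives the key identity
$$w_v:=(P(A)\mathbf 1)_v=2\sigma_v-b_v-\phi(d_v).\tag{4}$$

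**Lemma 4.** *The graph $T=T_r(n)$ satisfies $P(A_T)\mathbf 1=0$. The roots of $P$ are $\lambda_0\in(n-a-1,n-a]$ and a number $\xi\in[-a-1,-a)$. Moreover, $0\le n\lambda_0-2t_r(n)\le\frac12$. All of this also holds for $r=1$ and $n\ge2$.*

*Proof.* For $r=1$ we have $P(z)=z(z+n+1)$ and $A_T=0$, and the claims are immediate.

For $r\ge2$, every term on the right of (4) vanishes for $T$. Hence $P(A_T)\mathbf 1=0$, and so $P(\lambda_0)=0$. The roots sum to $L$, and $P(-a-1)\ge0>P(-a)$, which locates them.

The degrees of $T$ lie in $\{n-a-1,n-a\}$. Let $\bar d$ be their mean. Since $\sum_vP(d_v)=\mathbf 1^{\mathsf T}P(A_T)\mathbf 1=0$, their variance is $-P(\bar d)=(\lambda_0-\bar d)(\bar d-\xi)$. The variance is at most $1/4$ and $\bar d-\xi\ge n-1$, which gives the last claim. ∎

**Proof of Theorem 1.** Let $x$ be a Perron vector with sum $1$. Then
$$\sum_vx_vw_v=P(\lambda)=(\lambda-\lambda_0)(\lambda-\xi)\ge(n-1)(\lambda-\lambda_0).\tag{5}$$
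Since $2\sigma_v\ge w_v$, this proves (b).

Next consider a complete $k$-partite graph with part sizes $s_i$, and put $C_i=s_i(2a+1-s_i)$. Its degree sum is $Ln+\sum_jC_j$. For $v$ in part $i$, the entry $(A^2\mathbf 1)_v$ is this sum minus $s_i(n-s_i)$, so
$$w_v=\sum_{j\ne i}C_j-M.$$
Thus the two conditions in (1) say exactly that $w=0$ and that all $\phi(d_v)$ vanish. All $b_v$ vanish too, so (4) and $P(A)\mathbf 1=0$ give the first assertion of (c).

(a) We have $w_v\le(n-1)d_v-Ld_v-M=2ad_v-M$. So $w_v\ge0$ implies
$$d_v\ge(r-1)(a+1)/2>(1-1/r)n/2.$$
We may therefore assume that no vertex has both $w_v\ge0$ and $\sigma_v>0$. Then $w\le0$ by (4).

By (5) and (4), every $v$ in the support of $x$ has $w_v=b_v=\phi(d_v)=0$. For such a vertex, the nonempty set $N(v)$ is completely joined to $S_v$. Hence $G$ is connected, $x$ is positive, and these equalities hold at every vertex. In particular $Q=0$, so $G$ is complete multipartite. By the preceding computation, $G\in\mathcal E_r(n)$.

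(c) Let $G\in\mathcal E_r(n)$. By (1), its part sizes lie in $\{a-j,a+1+j\}$ for some $0\le j<a$, and
$$(k-1)\big(a(a+1)-j(j+1)\big)=(r-1)a(a+1).\tag{6}$$
If $j=0$, then $k=r$ and $G=T_r(n)$.

Suppose $j\ge1$. Both sizes occur, since otherwise $G$ is regular of degree $\lambda_0\in(n-a-1,n-a]$ and its parts have size $a$. The second condition in (1) now gives $2j+1\le r-1$, so $r\ge4$. By (6) we have $k-1\ge r$, and therefore
$$a(a+1)\le rj(j+1)\le r^2(r-2)/4 .$$
Hence $n<2ra<r^{5/2}$. If $r=4$, then $j=1$ and $a=2$, and (6) reads $4(k-1)=18$, which is impossible. ∎

## 3. From edges to eigenvalues

The next lemma is a quantitative form of the edge-to-spectral implication of [9]. Its proof adapts the test vector used there.

**Lemma 5.** *Let $H$ be a graph on $d\ge k\ge1$ vertices, and put*
$$\alpha=\lfloor d/k\rfloor,\qquad c_u=d-d_H(u),\qquad E=2e(H)-2t_k(d),$$
$$W=\sum_u(c_u-\alpha)(c_u-\alpha-1)\ge0 .$$
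*Let $R$ be the polynomial $P$ with $(d,k)$ in place of $(n,r)$. Then $\mathbf 1^{\mathsf T}R(A_H)\mathbf 1=W+dE$, and*
$$W\le(\mu+d)(R(\mu)-E)\qquad\text{for every }\mu\ge\lambda(H).$$
*In particular, $E\ge0$ implies $\lambda(H)\ge\lambda(T_k(d))$, strictly so unless $E=W=0$.*

*Proof.* We use the identities
$$(z+\alpha)(z+\alpha+1)=(z+c_u)(z+2\alpha+1-c_u)+(c_u-\alpha)(c_u-\alpha-1),\tag{7}$$
$$\sum_u(2\alpha+1-c_u)=k\alpha(\alpha+1)+E.$$
The second holds for $T_k(d)$, where each part contributes $\alpha(\alpha+1)$, and hence in general. Put $z=d-c_u$ in (7) and sum over $u$. This gives $\mathbf 1^{\mathsf T}R(A_H)\mathbf 1=\sum_uR(d_H(u))=W+dE$.

Let $y_u=1/(\mu+c_u)$ and $\Sigma=\sum_uy_u$. Applying $2y_uy_{u'}\le y_u^2+y_{u'}^2$ to nonadjacent pairs gives
$$\mu\|y\|^2\ge y^{\mathsf T}A_Hy\ge\Sigma^2-\sum_uc_uy_u^2 .$$
So $\Sigma^2\le\Sigma$, that is, $\Sigma\le1$. Now put $z=\mu$ in (7), multiply by $y_u$ and sum:
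$$(\mu+\alpha)(\mu+\alpha+1)\ge d\mu+k\alpha(\alpha+1)+E+\frac W{\mu+d}.$$
This is the required inequality. The last assertion follows by taking $\mu=\lambda(H)$. ∎

Theorem 1 now yields Theorem A. Indeed, if $e(G)\ge t_r(n)$, then $\lambda\ge\lambda_0$. A non-Turán member of $\mathcal E_r(n)$ has $W>0$ and $\lambda=\lambda_0$, so it has fewer than $t_r(n)$ edges.

It also yields the first assertion of Theorem B. If $\sigma_v>0$, apply Lemma 5 to $G[N(v)]$ with $k=r-1$. In a non-Turán member of $\mathcal E_r(n)$, take $v$ in a largest part. Then $G[N(v)]$ has $E=0$ and contains a part of size less than $a\le\alpha$, so $W>0$.

## 4. The linear surplus: proof of Theorem 2

In this section $r$ is fixed, $n$ is large, and implicit constants depend only on $r$. Put
$$p=1-\frac1r,\qquad q=\frac nr,\qquad \delta_v=d_v-pn,\qquad D=\frac{pn^2}2-e(G),\qquad\sigma=\sigma(G).$$
Thus $pn=(r-1)q$ and $\sum_v\delta_v=-2D$. Since $2t_{r-1}(d)=\frac{r-2}{r-1}d^2+O(1)$, identity (2) becomes
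$$2\sigma_v=b_v+\sum_{u\in N(v)}\delta_u+\frac{d_v\delta_v}{r-1}+O(1).\tag{8}$$
Averaging over $v$, and using $\sum_vd_v\delta_v=\|\delta\|^2-2pnD$, gives
$$\sigma+D\ge\frac Qn+\frac{\|\delta\|^2}{2pn}-O(1).\tag{9}$$

**Proposition 6.** *Suppose that $\lambda\ge\lambda_0$, $G\ne T_r(n)$ and $\sigma\le n$. With $\theta=\frac r{r-1}-\frac1r$,*
$$\text{(I)}\quad\sigma+D\ge q/2-o(n),\qquad\qquad\text{(II)}\quad\sigma\ge\theta D-o(n).$$

This implies parts (a) and (b) of Theorem 2, where we may assume $\sigma\le n$. Eliminating $D$ gives
$$\sigma\ge\frac{\theta}{2(1+\theta)}\,q-o(n),$$
which is the bound in (a). The spectral statement in (a) follows because Lemma 4 gives, whenever $\sigma_v>0$,
$$\lambda(G[N(v)])-\lambda(T_{r-1}(d_v))\ge(2\sigma_v-\tfrac12)/d_v .$$
In (b) we have $D\le O(1)$, and $\lambda\ge\lambda_0$ by Lemma 5, so (I) applies.

We prove the proposition by a stability argument in the tradition of Lovász and Simonovits [10]. Note that $\lambda\ge2t_r(n)/n\ge pn-O(1/n)$.

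### Step 1. $G$ is within $O(n)$ edges of a complete $r$-partite graph

Let $x$ be a Perron vector with sum $1$, and put $\Theta=\sum_vx_vd_v^2$. Averaging (2) with weights $x_v$ gives $\lambda^2\le n\lambda-\Theta/(r-1)+O(n)$. Hence
$$\Theta\le(r-1)\lambda(n-\lambda)+O(n)\le p^2n^2+O(n).$$
Averaging $\sum_{u\in N(v)}d_u\le e(G)+e(N(v))$ in the same way gives
$$e(G)\ge\lambda^2-\frac{r-2}{2(r-1)}\Theta-O(n)\ge\frac{pn^2}2-O(n).$$
Together with (9), this shows
$$|D|=O(n),\qquad\sum_vb_v=O(n^2),\qquad\|\delta\|^2=O(n^2).\tag{10}$$

So for a suitable $C=C(r)$, all but at most $q/4$ vertices are *good*, meaning that $b_v\le Cn$ and $|\delta_v|\le C\sqrt n$. Choose good vertices $v_1,\dots,v_r$ successively, so that
$$v_j\notin S_{v_i}\quad\text{and}\quad|S_{v_i}\cap S_{v_j}|\le4r^2C\qquad(i<j).$$
This is possible because each earlier $v_i$ excludes the at most $q+C\sqrt n$ vertices of $S_{v_i}$, and at most $b_{v_i}/(4r^2C)\le q/(4r)$ others.

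The set $U$ of vertices lying in no $S_{v_i}$ has size $O(\sqrt n)$. Therefore
$$\sum_{u\in U}|S_u|\le|U|^2+\sum_ib_{v_i}=O(n).$$
By (10), only $O(1)$ vertices have $|S_u|<q/2$, so in fact $|U|=O(1)$. Changing each $S_{v_i}$ by $O(1)$ vertices thus produces a partition of $V(G)$. Its parts have size $q+O(\sqrt n)$, and there are $O(n)$ nonadjacent pairs between parts. Since $|D|=O(n)$, there are also only $O(n)$ edges inside parts.

Now fix a partition $V_1,\dots,V_r$ that minimizes the number $k$ of *inner edges*, that is, edges inside parts. Let $K$ be the complete $r$-partite graph on this partition, and let $\ell$ count the *missing pairs* $E(K)\setminus E(G)$. Write $|V_i|=q+s_i$ and $\tau=\frac12\sum_is_i^2$. Then
$$D=\tau+\ell-k.\tag{11}$$
Since $k=O(n)$, we get $\ell,\tau=O(n)$ and $s_i=O(\sqrt n)$.

For $v\in V_i$, let $k_v$ be its number of neighbours in $V_i$. For $j\ne i$, let $\ell_{vj}$ be its number of non-neighbours in $V_j$. Put
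$$\ell_v=\sum_{j\ne i}\ell_{vj},\qquad f_v=\ell_v+k_v,\qquad g_v=\ell_v-k_v .$$
Then $\delta_v=-s_i-g_v$ and $\sum_vf_v=O(n)$. Minimality of the partition gives
$$k_v\le|V_j|-\ell_{vj}\qquad(j\ne i).\tag{12}$$
Let $X=\{v:f_v>n^{2/3}\}$. Then $|X|=O(n^{1/3})$ and $\sum_{v\notin X}f_v^2=O(n^{5/3})$.

### Step 2. Two local estimates

First, every vertex satisfies
$$2k_v\le\ell_v+O(\sqrt n).\tag{13}$$
Indeed, by (12), $v$ has at least $k_v$ neighbours in every part, so $b_v\ge k_v|S_v|-k$. Since $\sum_u|\delta_u|=O(n^{3/2})$, equation (8) gives
$$k_v(q-\delta_v)+\frac{d_v\delta_v}{r-1}\le O(n^{3/2}).$$
The first term is nonnegative, and the second is at least $q\delta_v$. If $\delta_v\ge0$, we get $\delta_v=O(\sqrt n)$ and then $k_v=O(\sqrt n)$. If $\delta_v<0$, we get $k_v+\delta_v\le O(\sqrt n)$. Both cases give (13).

Second, let $k_v'$ be the number of neighbours of $v\in V_i$ in $V_i\setminus X$. We claim that
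$$\sigma+D\ge qk_v'-e(V_i\setminus X)-O\big(f_v^2+f_v\sqrt n+n^{5/6}\big).\tag{14}$$

Put $I_v=N(v)\cap V_i$ and $J_v=S_v\setminus V_i$, so that $S_v=(V_i\setminus I_v)\cup J_v$. The number of pairs between $N(v)$ and $S_v$ that lie within a part is
$$k_v(|V_i|-k_v)+\sum_{j\ne i}\ell_{vj}(|V_j|-\ell_{vj}),$$
and each such pair meets $I_v\cup J_v$. The three terms of (8) therefore satisfy
$$b_v\ge qf_v-f_v^2-O(f_v\sqrt n)-\sum_{u\in I_v\cup J_v}k_u,$$
$$\sum_{u\in N(v)}\delta_u=-2D-\sum_{u\in S_v}\delta_u\ge-2D+qs_i+\sum_{u\in S_v}g_u-O(f_v\sqrt n),$$
$$\frac{d_v\delta_v}{r-1}\ge q\delta_v=-qs_i-qg_v .$$
Add these, and apply (13) to the vertices of $J_v$:
$$2(\sigma_v+D)\ge2qk_v-2e(V_i)+\sum_{u\in V_i\setminus I_v}\ell_u-O(f_v^2+f_v\sqrt n+1).$$
Now $e(V_i)\le e(V_i\setminus X)+\sum_{u\in X\cap V_i}k_u$. In the last sum use (13) if $u\notin I_v$, and use $k_u\le q+O(\sqrt n)$ if $u\in I_v$. This proves (14).

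### Step 3. Proof of (I)

Call $v$ *light* if $f_v\le n^{2/5}$, and *medium* if it is neither light nor in $X$. For medium $v$, (14) gives
$$k_v'=O(n^{-1/3}f_v).\tag{15}$$
So the sum of $k_v'$ over all medium vertices is $O(n^{2/3})$.

Suppose that some light vertex has $k_v'\ge1$. Choose a light vertex $v$ with $k_v'$ largest, say $v\in V_i$. Then $2e(V_i\setminus X)\le k_v'|V_i|+O(n^{2/3})$, and (14) yields
$$\sigma+D\ge qk_v'/2-O(n^{9/10}).$$
This gives (I).

It remains to rule out the case that $k_v'=0$ for every light vertex. Let $k'$ and $\ell'$ count the inner edges and the missing pairs that avoid $X$. By (15) and $|X|=O(n^{1/3})$, each medium vertex $v$ lies in $(1-o(1))f_v$ missing pairs avoiding $X$. Hence
$$k'=O(n^{-1/3}\ell').$$

Rescale $x$ to have sum $n$. Its entries are at most $n/\lambda=O(1)$. Write $x(V_i)$ for its sum over $V_i$, and put $y_i=(n-x(V_i))/\lambda$. The eigenvalue equation gives $x_v=y_i+o(1)$ uniformly on $V_i\setminus X$. Hence $x(V_i)=qy_i+o(n)$, and so $y_i=n/(\lambda+q)+o(1)$ for every $i$. By the normalization, $x_v=1+o(1)$ uniformly outside $X$.

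For $u\in X$, (13) gives $\ell_u\ge n^{2/3}/2$ and $k_u\le(\frac12+o(1))\ell_u$. Consequently
$$\begin{aligned}\tfrac12x^{\mathsf T}(A_K-A)x&\ge(1-o(1))\ell'-(1+o(1))k'\\&\quad+\sum_{u\in X}x_u\big[(1-o(1))\ell_u-(1+o(1))k_u-O(|X|)\big]\\&\ge\tfrac12\ell'+\tfrac13\sum_{u\in X}x_u\ell_u\ \ge\ 0 .\end{aligned}$$
So $\lambda(K)\ge\lambda\ge\lambda_0$. By the spectral Turán theorem, $K=T_r(n)$ and equality holds throughout. Then $x$ is a Perron vector of $K$, so it is positive. It follows that $X=\emptyset$ and $\ell'=k'=0$. Thus $G=T_r(n)$, a contradiction.

### Step 4. Proof of (II)

Put $\gamma=\sum_vg_v^2/(2pn)=O(n)$. From $\delta_v=-s_i-g_v$ we get
$$\frac{\|\delta\|^2}{2pn}=\frac\tau{r-1}+\gamma+o(n).\tag{16}$$

*An upper bound for $D$.* We use a second-order estimate for $\lambda$; a related estimate for $O(\sqrt n)$ edge changes appears in [4].

Write $A_K=\mathbf 1\mathbf 1^{\mathsf T}-B$, where $B$ is block diagonal with all-ones blocks, and hence positive semidefinite. We have $\|A-A_K\|\le\sqrt{2(k+\ell)}$. So we can choose $\nu=pn-O(\sqrt n)$ with $0<\nu\le\lambda-\|A-A_K\|$.

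Write the Perron vector of sum $n$ as $\mathbf 1+y$ with $y\perp\mathbf 1$. Then
$$\lambda(n+\|y\|^2)=2e(G)+2y^{\mathsf T}\delta+y^{\mathsf T}Ay,$$
and therefore
$$2D-O(1)\le\lambda n-2e(G)\le2y^{\mathsf T}\delta-y^{\mathsf T}(B+\nu I)y\le\delta^{\mathsf T}(B+\nu I)^{-1}\delta .$$
The indicator of $V_i$ is an eigenvector of $B$ with eigenvalue $|V_i|$. So the last expression is at most
$$\sum_i\frac{|V_i|s_i^2+2s_i\sum_{v\in V_i}g_v}{|V_i|+\nu}+\frac1\nu\sum_vg_v^2=\frac{2\tau}r+2\gamma+o(n).$$
Thus
$$D\le\tau/r+\gamma+o(n).\tag{17}$$

*A lower bound for $Q$.* Let $F$ be the graph formed by the inner edges and the missing pairs. It has $O(n)$ edges and hence $O(n^{3/2})$ triangles, which we absorb into the error term. A triple containing no pair of $F$ does not contribute to $Q$.

Count each inner edge together with a third vertex of its part, and each missing pair together with a third vertex of one of its two parts. The total is $q(k+2\ell)+O(n^{3/2})$. Among triples with exactly one pair of $F$, this counts precisely those that contribute to $Q$.

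Triples with exactly two pairs of $F$, meeting at $v$, behave as follows.

| The two pairs at $v$ | Times counted | Contribution to $Q$ |
|---|---|---|
| two inner edges | 2 | 0 |
| an inner edge and a missing pair | 1 | 0 |
| two missing pairs, to the same part | 2 | 0 |
| two missing pairs, to different parts | 0 | 1 |

Hence
$$Q=q(k+2\ell)+\sum_v\Big(-k_v^2-k_v\ell_v+\tfrac12\ell_v^2-\tfrac32\sum_j\ell_{vj}^2\Big)+O(n^{3/2}).$$
The vertices outside $X$ contribute $o(n^2)$ to the sum. By (11), $k+2\ell=\tau-D+3\ell$. We also have $\ell\ge\sum_{v\in X}\ell_v-|X|^2$, and (12) gives $\sum_j\ell_{vj}^2\le\ell_v(q-k_v+O(\sqrt n))$. Therefore
$$Q\ge q(\tau-D)+\sum_{v\in X}\Big(\tfrac32q\ell_v+\tfrac12g_v(\ell_v+2k_v)\Big)-o(n^2).$$
For $v\in X$ we have $0\le g_v\le\ell_v\le(r-1)q+O(\sqrt n)$, the first inequality by (13). So the summand is at least $\frac{r+2}{2(r-1)}g_v^2-O(f_v\sqrt n)$. This gives
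$$\frac Qn\ge\frac{\tau-D}r+\frac{r+2}r\gamma-o(n).\tag{18}$$

Substitute (16) and (18) into (9). Using $\frac{r+2}r\ge\frac r{r-1}$ and then (17),
$$\sigma+D+\frac Dr\ge\Big(1+\frac r{r-1}\Big)\Big(\frac\tau r+\gamma\Big)-o(n)\ge\Big(1+\frac r{r-1}\Big)D-o(n).$$
This is (II), and Proposition 6 is proved. ∎

### Sharpness: proof of Theorem 2(c)

Let $q$ be an even integer and $n=rq$. Choose $j\ge1$ and an even $u\ge2$ with $j+u\le r$, and an integer $t\ge0$ with $t^2\le pq$. Take the complete $r$-partite graph with $u/2$ parts of size $q+t$, another $u/2$ parts of size $q-t$, and all other parts of size $q$. Add a perfect matching inside each of $j$ parts of size $q$. Then $D=(ut^2-jq)/2$.

By (8), $2(\sigma_v+D)$ equals $q+O(1)$ in a matched part, and $s^2/p+O(1)$ in an unmatched part of size $q+s$. Hence
$$\sigma(G)=q/2-D+O(1).$$

For $r\ge3$, take $j=1$, $u=2$, and the largest $t$ with $t^2<q/2$. Then $D<0$ and $|D|=O(\sqrt n)$. So $e(G)>t_r(n)$ and $\sigma(G)=q/2+O(\sqrt n)$.

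For $r\ge4$, take $u=2\lfloor r/4\rfloor$, $j=u-1$ and $t=\lfloor\sqrt{jq/(up)}\rfloor$. Since $up^2\ge u-2u/r\ge j$, we have $t^2\le pq$. Define a positive vector $z$ equal to $1/(n-1)$ on the matched parts and to $1/(n+s)$ on an unmatched part of size $q+s$. Every entry of $Az-pn\,z$ equals
$$\mathbf 1^{\mathsf T}z-1=\frac{jq}{n^2-n}-\frac{upt^2}{n^2-t^2}>0 .$$
Thus $\lambda>pn=\lambda_0$. Finally, $D=\frac{jq}{2(r-1)}+O(\sqrt n)$ and $j\ge(r-5)/2$, so
$$\sigma(G)\le\Big(\frac14+\frac1{r-1}\Big)q+O(\sqrt n).\qquad∎$$

## 5. The vertex of maximum weight: proof of Theorem 3

Scale the Perron vector so that its maximum entry, at $v$, is $1$. Let $x$ denote its restriction to $N(v)$. Put $H=G[N(v)]$, $d=d_v$ and $s=n-d$. The eigenvalue equations give, entrywise,
$$0\le x\le\mathbf 1,\qquad\mathbf 1^{\mathsf T}x=\lambda,\qquad(\lambda I-A_H)x\le s\mathbf 1.\tag{19}$$
In particular $d\ge\lambda>\lambda_0\ge r-1$, so $d\ge r$.

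### Proof of (a)

Use the notation of Lemma 5 with $k=r-1$. Let $T=T_{r-1}(d)$, and let $\mu_0=\lambda(T)$ and $\xi$ now be the roots of $R$. As in [9], we use the coronal $\chi_H(z)=\mathbf 1^{\mathsf T}(zI-A_H)^{-1}\mathbf 1$ of [11].

Let $\rho$ be the spectral radius of the join of $T$ with an independent set of size $s$. The eigenvalue equations give $s\chi_T(\rho)=\rho$. We have $\rho>\mu_0$, and $\rho\le\lambda_0$ by the spectral Turán theorem. Since $\chi_T$ decreases on $(\mu_0,\infty)$, it follows that $s\chi_T(\lambda_0)\le\lambda_0$.

Put
$$h=\lambda_0-\mu_0>0,\qquad Y_0=d\mu_0-2e(T),\qquad Z_0=\lambda_0-\xi .$$
Lemma 4 gives $0\le Y_0\le\frac12$ and $Z_0\ge\max\{2,d-1\}$. It also shows that $\mathbf 1$ lies in the sum of the eigenspaces of $A_T$ for $\mu_0$ and $\xi$. For both of these values $y$, we have $h/(\lambda_0-y)=1-(\mu_0-y)/Z_0$. Hence
$$h\lambda_0/s\ge h\chi_T(\lambda_0)=d-Y_0/Z_0 .$$
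Since $\lambda_0<d$, this gives $h/s\ge(d-\frac14)/d\ge\frac78$.

Let $\varepsilon=\lambda-\lambda_0>0$ and $\mu=\mu_0+\varepsilon=\lambda-h$. Suppose, for a contradiction, that $\lambda(H)\le\mu$. Then $(\lambda I-A_H)^{-1}$ is entrywise nonnegative, so (19) gives $\lambda\le s\chi_H(\lambda)$. Therefore
$$h\chi_H(\lambda)\ge d-\frac{Y_0}{Z_0}+\frac78\varepsilon.\tag{20}$$

On the other hand, $h\chi_H(\lambda)\le d$ because $\lambda(H)\le\lambda-h$. So $\varepsilon\le4/(7Z_0)\le2/7<h$. It follows that
$$d\varepsilon\le8/7,\qquad\mu\le d,\qquad\mu<\mu-\xi<Z_0.$$
Put $Y=d\mu-2e(H)=Y_0+d\varepsilon-E$. Since $Y\ge0$, we have $E\le\frac12+\frac87<2$. As $E$ is an even integer, $E\le0$.

Let $Z=\lambda-\xi=Z_0+\varepsilon$. The convex function $y\mapsto1/(\lambda-y)$ lies above its tangent at $\xi$. So for $y\le\mu$,
$$\frac h{\lambda-y}=1-\frac{\mu-y}{\lambda-y}\le1-\frac{\mu-y}Z+\frac{(y-\mu)(y-\xi)}{Z^2}.\tag{21}$$
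We have $R(\mu)=\varepsilon(\mu-\xi)$ and $(y-\mu)(y-\xi)=R(y)-R(\mu)+\varepsilon(\mu-y)$. By Lemma 5,
$$\begin{aligned}\mathbf 1^{\mathsf T}(A_H-\mu I)(A_H-\xi I)\mathbf 1&=W+dE-dR(\mu)+\varepsilon Y\\&\le\mu(R(\mu)-E)+\varepsilon Y\\&\le Z_0(d\varepsilon-E)+\varepsilon Y\\&=ZY-Z_0Y_0 .\end{aligned}$$
Applying (21) to the eigenvalues of $A_H$ now gives
$$h\chi_H(\lambda)\le d-\frac{Z_0Y_0}{Z^2}\le d-\frac{Y_0}{Z_0}+\frac{2\varepsilon Y_0}{Z_0^2}\le d-\frac{Y_0}{Z_0}+\frac\varepsilon4 .$$
This contradicts (20). ∎

### Proof of (b)

Let $\bar e(U)$ count the nonadjacent pairs in $U$, and put $\Phi(U)=2\bar e(U)-2a|U|+M$. By (3),
$$2e(U)-2t_{r-1}(|U|)=\phi(|U|)-\Phi(U).$$
So it suffices to find a random $U\subseteq N(v)$ with $|U|\ge\lfloor\lambda\rfloor$ always and $\mathbb E\,\Phi(U)<0$. Put $t=d-\lambda\ge0$, and note that
$$\lambda(n-1-\lambda)-2a\lambda+M=-P(\lambda)<0.\tag{22}$$

*Case $t\ge1$.* Let $f(z)=\sum z_uz_{u'}$, summed over the unordered pairs of distinct nonadjacent vertices of $H$. By (19) and $\|x\|^2\ge\lambda^2/d$,
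$$\begin{aligned}2f(x)=\lambda^2-\|x\|^2-x^{\mathsf T}A_Hx&\le\lambda^2+s\lambda-\frac{(\lambda+1)\lambda^2}d\\&=\lambda(n-1-\lambda)-\frac{\lambda t(t-1)}d .\end{aligned}$$
We apply pipage rounding [1]. The function $f$ is concave along any line that transfers weight between two coordinates. So we can move $x$, without changing its sum or increasing $f$, to a vector $z\in[0,1]^d$ with at most one fractional entry.

Include each $u$ in $U$ with probability $z_u$. Then $|U|\ge\lfloor\lambda\rfloor$, $\mathbb E|U|=\lambda$ and $\mathbb E\,\bar e(U)=f(z)$. By (22), $\mathbb E\,\Phi(U)<0$.

*Case $t<1$.* Let $\bar d_u=d-1-d_H(u)$. Summing the last inequality of (19) over $N(v)$ gives
$$\sum_u\bar d_ux_u\le\lambda(n-1-\lambda)+st .$$
For each $u$, let $U=N(v)\setminus\{u\}$ with probability $(1-x_u)/2$. With the remaining probability $1-t/2$, let $U=N(v)$. Then $|U|\ge\lfloor\lambda\rfloor$, $\mathbb E|U|=\lambda+t/2$ and $2\,\mathbb E\,\bar e(U)=\sum_u\bar d_ux_u$. Hence
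$$\mathbb E\,\Phi(U)\le-P(\lambda)+(s-a)t .$$
Finally, $d>\lambda_0>n-a-1$ gives $s\le a$, so this is negative. ∎

### Two examples

For $G=K_{r+1}$ we have $P(\lambda)=2$, so $\lambda-\lambda_0=2/(r+O(1))$ as $r\to\infty$. The same computation for the neighbourhood $K_r$ shows that the left side of Theorem 3(a) is also $2/(r+O(1))$. So the coefficient $1$ in (a) cannot be replaced by a larger absolute constant.

Now let $r\ge3$ and let $q$ be even. Start from $T_r(rq)$ and add a perfect matching inside each of $V_2,\dots,V_r$. Then replace the neighbourhood of one vertex $z\in V_1$ by $V_1\setminus\{z\}$. The resulting graph $G$ is connected and $G-z$ is $(r-1)q$-regular, so $\lambda>\lambda_0$.

Normalize the Perron vector to be $1$ on $V_1\setminus\{z\}$. Its other entries are $(q-1)/\lambda$ and $(q-1)/(\lambda-(r-2)q-1)$, both less than $1$. So the vertices of maximum weight are those of $V_1\setminus\{z\}$, and these are also the vertices of maximum degree. Each has $\sigma_v=(3-r)q/2\le0$. Thus one cannot take $U=N(v)$ in Theorem 3(b), and neither Guiduli's nor Bondy's choice of vertex can replace the choice in Theorem 1(b).
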